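\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\VC}{\operatorname{VC}}

\title{The order of the excess in the Erd\H{o}s--Frankl--Pach problem\\ for all \(n\) and \(d\)}
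\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Frankl--Pach problem asks for the maximum size \(M_d(n)\) of a \((d+1)\)-uniform family on \(n\ge 2d+2\) points with VC-dimension at most \(d\). Frankl and Pach proved in 1984 that \(M_d(n)\le\binom nd\), and Ahlswede and Khachatrian showed in 1997 that \(M_d(n)\) exceeds the size \(\binom{n-1}{d}\) of a star by at least \(\binom{n-4}{d-2}\). Recent work gives the order of this excess when \(d\) is fixed and \(n\) is large. When \(n\) is linear in \(d\), however, the Frankl--Pach bound had only been lowered by \(1\).

We determine the excess up to an absolute constant for all parameters. For every \(d\ge2\) and every \(n\ge2d+2\), we prove that
\[
\binom{n-1}{d}+\binom{n-4}{d-2}\le M_d(n)\le\binom{n-1}{d}+10^4\binom{n}{d-2}.
\]
Thus \(M_d(n)=\bigl(1+\Theta(d^2/n^2)\bigr)\binom{n-1}{d}\), with implied constants independent of \(n\) and \(d\). The proof rests on a local-to-global theorem for shattering and on a version of Daykin's inequality for adjacent sets.
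\end{abstract}

\section{Introduction}

Two classical theorems bound the size of a set system that avoids a pattern of intersections. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, an intersecting family \(\cF\subseteq\binom{[n]}{d+1}\) with \(n\ge2d+2\) has at most \(\binom{n-1}{d}\) members, which is the size of a star. By the Sauer--Shelah theorem~\cite{Sauer,Shelah,VC}, a family \(\cF\subseteq2^{[n]}\) with \(\VC(\cF)\le d\) has at most \(\sum_{i\le d}\binom ni\) members. Here a set \(S\) is \emph{shattered} by \(\cF\) if each of its subsets is a \emph{trace} \(S\cap F\) with \(F\in\cF\), and the VC-dimension \(\VC(\cF)\) is the maximum size of a shattered set.

The two settings meet in uniformity \(d+1\). Given a family \(\cF\) and \(F\in\cF\), call \(B\subseteq F\) a \emph{witness} of \(F\) if no \(F'\in\cF\) satisfies \(F\cap F'=B\). A witness is always a proper subset of \(F\). A family \(\cF\subseteq\binom{[n]}{d+1}\) has \(\VC(\cF)\le d\) exactly when all its members have witnesses, and it is intersecting exactly when \(\emptyset\) is a witness of all of them. Let \(M_d(n)\) be the maximum size of a family \(\cF\subseteq\binom{[n]}{d+1}\) with \(\VC(\cF)\le d\). The following question goes back to Erd\H{o}s~\cite{Erdos} and to Frankl and Pach~\cite{FP}; see also~\cite{TX}.

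\begin{ques}[Erd\H{o}s--Frankl--Pach problem]\label{ques:EFP}
How large is \(M_d(n)\) for \(d\ge2\) and \(n\ge2d+2\)?
\end{ques}

The star was originally expected to be optimal for large \(n\). Frankl and Pach~\cite{FP} proved the upper bound, and Ahlswede and Khachatrian~\cite{AK} the lower bound, in
\begin{equation}\label{eq:classical}
\binom{n-4}{d-2}\le M_d(n)-\binom{n-1}{d}\le\binom{n-1}{d-1}\qquad(d\ge2,\ n\ge2d+2).
\end{equation}
We call the middle quantity the \emph{excess}. The two sides of~\eqref{eq:classical} differ by a factor of order \(n/d\). Mubayi and Zhao~\cite{MZ} conjectured that the lower bound is exact for large \(n\). This holds for \(d=2\) and \(n\ge7\) by a theorem of Wang, Xu and Zhang~\cite{WXZ}, but it fails for all \(d\ge3\), as shown by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZG}. Chao, Xu, Yip and Zhang~\cite{CXYZ} suggested that the star becomes optimal when all members have witnesses of one prescribed size \(s\). This uniform witness conjecture was proved for \(s\le d/2\) and large \(n\) by Chao, Xu and Zakharov~\cite{CXZ}, and was then disproved in general by Xu~\cite{Xu}.

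Progress on the upper bound has been concentrated on fixed \(d\) and large \(n\). After a logarithmic saving by Mubayi and Zhao~\cite{MZ} for prime powers \(d\), Chao, Xu, Yip and Zhang~\cite{CXYZ} bounded the excess by \(O_d(n^{d-1-\frac1{4d-2}})\), and Yang and Yu~\cite{YY} obtained the correct order \(O_d(n^{d-2})\). The last two proofs use the sunflower lemma, and the constants they produce grow superexponentially with \(d\). For \(n=O(d)\), the best bound that we know of is \(M_d(n)\le\binom nd-1\), due to Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ}; see~\cite{ZG2} for an extension to other uniformities. So for growing \(d\) it was open which side of~\eqref{eq:classical}, if either, has the right order.

Our main result shows that the lower bound has the right order throughout the range of Question~\ref{ques:EFP}. We write \(\partial\cF\) for the family of \(d\)-sets contained in some member of \(\cF\).

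\begin{theorem}\label{thm:main}
Let \(d\ge2\) and \(n\ge2d+2\). If \(\cF\subseteq\binom{[n]}{d+1}\) and \(\VC(\cF)\le d\), then
\[
|\cF|\le\binom{n-1}{d}+10^4\binom{n}{d-2}-\frac16\left|\binom{[n]}{d}\setminus\partial\cF\right|.
\]
\end{theorem}

In this range \(\binom{n-4}{d-2}/\binom{n}{d-2}=\prod_{i=0}^3\bigl(1-\frac{d-2}{n-i}\bigr)\ge\frac1{16}\). Together with~\eqref{eq:classical}, this gives the following.

\begin{cor}\label{cor:main}
For all \(d\ge2\) and \(n\ge2d+2\),
\[
\binom{n-4}{d-2}\le M_d(n)-\binom{n-1}{d}\le16\cdot10^4\binom{n-4}{d-2}.
\]
Consequently \(M_d(n)=\bigl(1+\Theta(d^2/n^2)\bigr)\binom{n-1}{d}\), with absolute implied constants.
\end{cor}

So no construction can improve the Ahlswede--Khachatrian excess by more than a bounded factor, however \(n\) and \(d\) are related. Likewise, the bound in the uniform witness conjecture holds up to a factor \(1+O(d^2/n^2)\) for all \(n\ge 2d+2\) and all \(s\). Finally, since \(\binom{n-1}{d-1}\ge\frac{n-2d}{d}\binom{n}{d-2}\), Theorem~\ref{thm:main} yields
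\begin{equation}\label{eq:linear}
M_d(n)\le\Bigl(1-\frac{d}{2n}\Bigr)\binom nd\qquad\text{for } n\ge3\cdot10^4\,d.
\end{equation}
This improves the Frankl--Pach bound by a constant factor when \(n=Cd\) for a large constant \(C\).

The first ingredient of the proof holds for every uniform family. It says that, with few exceptions, a member is shattered as soon as all its large subsets are traces.

\begin{theorem}\label{thm:local}
Let \(1\le j\le d\) and \(\cF\subseteq\binom{[n]}{d+1}\). The number of members of \(\cF\) that have a witness, but no witness of size at least \(d+1-j\), is at most
\[
C_j\binom{n}{d-j},\qquad\text{where } C_j=3^j\prod_{i=1}^j(9^i+1).
\]
\end{theorem}

The point is that \(C_j\) does not depend on \(d\). The arguments in~\cite{CXYZ,YY} bound, for one set \(B\) at a time, the number of members whose largest witness is \(B\). That number can be superexponential in \(d\) (see Section~\ref{sec:remarks}). We instead apply the linear algebra argument of Frankl and Pach to auxiliary families of smaller uniformity on a random subset of \([n]\).

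Once Theorem~\ref{thm:local} is available, we may keep only the members with witnesses of size \(d\) or \(d-1\). For these we follow the plan of Yang and Yu~\cite{YY}: delete pairs of members that compete for the same \(d\)-set, and inject the rest into a family of size \(\binom{n-1}{d}\). Their count of competing pairs loses a power of \(d\). Our second ingredient, Lemma~\ref{lem:daykin}, removes this loss.

\section{Proof of Theorem~\ref{thm:local}}

We start with the argument of Frankl and Pach~\cite{FP}, in a form that records which sets it uses.

\begin{lemma}\label{lem:FP}
Let \(0\le\ell<m\) and \(\cA\subseteq\binom Um\). Suppose that each \(A\in\cA\) has a witness \(B_A\) with respect to \(\cA\), and put
\[
\cS=\{S:\ |S|>\ell\text{ and }B_A\subseteq S\subsetneq A\text{ for some }A\in\cA\}.
\]
Then \(|\cA|\le|\cS|+\binom{|U|}{\ell}\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:FP}]
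For \(S\subseteq U\), let \(x_S\colon\cA\to\mathbb R\) be the indicator function of the members containing \(S\). The functions \(x_A\) with \(A\in\cA\) form the standard basis of \(\mathbb R^{\cA}\). By inclusion--exclusion,
\[
\sum_{B_A\subseteq S\subseteq A}(-1)^{|S\setminus B_A|}x_S
\]
is the indicator function of \(\{A'\in\cA:A'\cap A=B_A\}\), which is empty. Hence \(x_A\) is a linear combination of the functions \(x_S\) with \(B_A\subseteq S\subsetneq A\). If \(|S|\le\ell\), then
\[
\binom{m-|S|}{\ell-|S|}x_S=\sum_{S\subseteq L\in\binom U\ell}x_L,
\]
and the coefficient on the left is nonzero. Therefore the functions \(x_S\) with \(S\in\cS\cup\binom U\ell\) span \(\mathbb R^{\cA}\).
\end{proof}

Let \(\cG\subseteq\cF\) consist of the members counted in Theorem~\ref{thm:local}. For each \(F\in\cG\), fix a witness \(B_F\) with respect to \(\cF\), so that \(|B_F|\le d-j\). For \(1\le i\le j\), define
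\[
\cH_i=\left\{T\in\binom{[n]}{d+1-i}:\ B_F\subseteq T\subseteq F\text{ for some }F\in\cG\right\}.
\]
Put \(a_i=|\cH_i|\) for \(1\le i\le j\), and put \(a_{j+1}=\binom n{d-j}\). Lemma~\ref{lem:FP}, applied to \(\cG\) with \(\ell=d-j\), gives
\begin{equation}\label{eq:G}
|\cG|\le a_1+a_2+\dots+a_{j+1}.
\end{equation}
The next claim bounds each \(a_i\) in terms of the later ones.

\begin{claim}\label{claim:sampling}
For \(1\le i\le j\), we have \(a_i\le3^i\sum_{h=i+1}^{j+1}3^ha_h\).
\end{claim}

\begin{poc}
For each \(T\in\cH_i\), choose \(F_T\in\cG\) with \(B_{F_T}\subseteq T\subseteq F_T\). Since \(|T|\ge d+1-j\), the set \(T\) is not a witness of \(F_T\). So we can also choose \(F'_T\in\cF\) with \(F_T\cap F'_T=T\). The sets \(T\), \(F_T\setminus T\) and \(F'_T\setminus T\) are pairwise disjoint, and their sizes are \(d+1-i\), \(i\) and \(i\).

Place each element of \([n]\) in one of three parts \(U,W,W'\), independently and uniformly at random, and let
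\[
\cA=\{T\in\cH_i:\ T\subseteq U,\ \ F_T\setminus T\subseteq W,\ \ F'_T\setminus T\subseteq W'\}.
\]
Then \(\mathbb E|\cA|=3^{-(d+1+i)}a_i\). For any \(T,S\in\cA\), we have
\[
T\cap S=F_T\cap F'_S\ne B_{F_T},
\]
where the equality holds because \(U,W,W'\) are disjoint. Thus \(B_{F_T}\) is a witness of \(T\) with respect to \(\cA\).

Apply Lemma~\ref{lem:FP} to \(\cA\subseteq\binom{U}{d+1-i}\) with \(\ell=d-j\). Every set in the resulting family \(\cS\) is a subset of \(U\) and lies in \(\cH_h\) for some \(h\) with \(i<h\le j\). Hence
\[
|\cA|\le\sum_{h=i+1}^{j}\bigl|\{S\in\cH_h:S\subseteq U\}\bigr|+\binom{|U|}{d-j}.
\]
Taking expectations, we get \(3^{-(d+1+i)}a_i\le\sum_{h=i+1}^{j+1}3^{-(d+1-h)}a_h\). Multiplying by \(3^{d+1+i}\) gives the claim.
\end{poc}

Let \(s_i=\sum_{h=i}^{j+1}3^ha_h\). By Claim~\ref{claim:sampling}, \(s_i=3^ia_i+s_{i+1}\le(9^i+1)s_{i+1}\) for \(1\le i\le j\). Also \(s_{j+1}=3^{j+1}\binom n{d-j}\). Now~\eqref{eq:G} gives \(|\cG|\le s_1/3\le C_j\binom n{d-j}\), and Theorem~\ref{thm:local} follows.

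\section{Proof of Theorem~\ref{thm:main}}

Call two \(m\)-sets \emph{adjacent} if they have exactly \(m-1\) common elements. Daykin's inequality~\cite{Daykin}, a special case of the four functions theorem of Ahlswede and Daykin~\cite{AD}, bounds \(|\cX||\cY|\) by the number of intersections \(X\cap Y\) times the number of unions \(X\cup Y\), over all \(X\in\cX\) and \(Y\in\cY\). We need a version in which only adjacent pairs are counted. Proofs of the four functions theorem by couplings and entropy appear in~\cite{GRST,MMR}. We use a coupling of maximum entropy.

\begin{lemma}\label{lem:daykin}
Let \(X_1,\dots,X_t,Y_1,\dots,Y_t\) be \(2t\) distinct \(m\)-sets such that \(X_i\) is adjacent to \(Y_i\) for each \(i\). Put \(\cX=\{X_1,\dots,X_t\}\) and \(\cY=\{Y_1,\dots,Y_t\}\). Let \(\cI\) and \(\cJ\) be the families of all sets \(X\cap Y\) and \(X\cup Y\), respectively, where \(X\in\cX\) and \(Y\in\cY\) are adjacent. Then
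\[
t^2\le|\cI||\cJ|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:daykin}]
We may assume that \(t\ge1\). Call a random pair \((X,Y)\) \emph{admissible} if \(X\) is uniform on \(\cX\), \(Y\) is uniform on \(\cY\), and \(X,Y\) are always adjacent. The pair \((X_i,Y_i)\) with \(i\) uniform is admissible. By compactness, there is an admissible pair \((X,Y)\) whose Shannon entropy \(H(X,Y)\) is maximum. Put \(I=X\cap Y\) and \(J=X\cup Y\).

Given \(J\), sample \(X'\) and \(Y'\) independently from the conditional distributions of \(X\) and \(Y\). They are \(m\)-subsets of the \((m+1)\)-set \(J\), and they are distinct because \(\cX\cap\cY=\emptyset\). So they are adjacent, their union is \(J\), and \((X',Y')\) is admissible. By maximality,
\[
H(X,Y)\ge H(X',Y')=H(J)+H(X\mid J)+H(Y\mid J).
\]
The same argument works for \(I\), since two distinct \(m\)-sets containing the \((m-1)\)-set \(I\) are adjacent and intersect in \(I\). We obtain
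\begin{equation}\label{eq:resample}
\begin{aligned}
H(X,J)+H(Y,J)&\le H(X,Y)+H(J),\\
H(X,I)+H(Y,I)&\le H(X,Y)+H(I).
\end{aligned}
\end{equation}

On the other hand, \(Y=I\cup(J\setminus X)\), so \(H(Y\mid X)\le H(I\mid X)+H(J\mid X)\). This and the symmetric inequality can be written as
\begin{equation}\label{eq:determine}
\begin{aligned}
H(X,Y)+H(X)&\le H(X,I)+H(X,J),\\
H(X,Y)+H(Y)&\le H(Y,I)+H(Y,J).
\end{aligned}
\end{equation}
Adding the four inequalities in~\eqref{eq:resample} and~\eqref{eq:determine} gives
\[
2\log t=H(X)+H(Y)\le H(I)+H(J)\le\log|\cI|+\log|\cJ|.\qedhere
\]
\end{proof}

Now let \(\cF\) be as in Theorem~\ref{thm:main}. We write \(S+a\) for \(S\cup\{a\}\), \(S-a\) for \(S\setminus\{a\}\), and \(ab\) for \(\{a,b\}\). Put
\[
N=\binom n{d-2},\qquad \cZ=\binom{[n]}d\setminus\partial\cF,\qquad z=|\cZ|.
\]
Witnesses, degrees and links below always refer to the whole family \(\cF\). Partition \(\cF\) into \(\cF_1,\cF_2,\cF_3\) according to whether the largest size of a witness is \(d\), \(d-1\), or at most \(d-2\). Theorem~\ref{thm:local} with \(j=2\) gives
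\begin{equation}\label{eq:F3}
|\cF_3|\le7380N.
\end{equation}
For each \(F\in\cF_1\cup\cF_2\), fix a witness \(B_F\) of largest size.

The \emph{degree} of a \(d\)-set is the number of members of \(\cF\) containing it. A \(d\)-subset of a member is a witness of that member if and only if it has degree \(1\). Thus the sets \(B_F\) with \(F\in\cF_1\) are distinct and have degree \(1\), while all \(d\)-subsets of members of \(\cF_2\) have degree at least \(2\).

The \emph{link} of a \((d-1)\)-set \(B\) is the graph \(G_B\) on \([n]\setminus B\) whose edges are the pairs \(e\) with \(B\cup e\in\cF\). For \(F\in\cF_2\), put \(R_F=F\setminus B_F\). Then \(R_F\) is an edge of \(G_{B_F}\) that meets every edge of \(G_{B_F}\), and both its endpoints have at least two neighbours. Define
\[
\cB=\{B_F:F\in\cF_2\}\qquad\text{and}\qquad\cR_B=\{R_F:F\in\cF_2,\ B_F=B\}\quad\text{for }B\in\cB.
\]
The first claim is a variant of the description of links in~\cite{YY}.

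\begin{claim}\label{claim:link}
Suppose that \(|\cR_B|\ge2\). Then \(\cR_B\) consists of two or three sides of a triangle \(\Delta\) in \(G_B\). Moreover, we can choose distinct vertices \(a(R)\in R\), for \(R\in\cR_B\), whose neighbours in \(G_B\) all lie in \(\Delta\). In particular, \(|\cF_2|\le3\binom n{d-1}\).
\end{claim}

\begin{poc}
Take two edges in \(\cR_B\). They meet, so we may call them \(ab\) and \(ac\). The vertex \(b\) has a neighbour \(w\ne a\). For any such \(w\), the edge \(bw\) meets \(ac\), so \(w=c\). Hence the neighbours of \(b\) are exactly \(a\) and \(c\). By symmetry, the neighbours of \(c\) are exactly \(a\) and \(b\). Let \(\Delta\) be the triangle on \(a,b,c\). Every edge in \(\cR_B\) meets all three sides of \(\Delta\), and so is itself a side.

If \(\cR_B=\{ab,ac\}\), choose \(b\) for \(ab\) and \(c\) for \(ac\). Otherwise \(bc\in\cR_B\), and the same argument applied to \(ab\) and \(bc\) shows that the neighbours of \(a\) are exactly \(b\) and \(c\). In that case choose \(b,c,a\) for \(ab,bc,ac\), respectively.
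\end{poc}

Define a graph \(\Gamma\) on \(\cB\) by joining \(B\) and \(B'\) if they are adjacent sets and some \(R\in\cR_B\) is disjoint from some \(R'\in\cR_{B'}\). Fix a maximum matching in \(\Gamma\), and let \(\nu\) be its size.

\begin{claim}\label{claim:matching}
We have \(\nu\le32N+8\sqrt{Nz}\).
\end{claim}

\begin{poc}
For each pair \(\{B,B'\}\) in the matching, fix disjoint sets \(R(B)\in\cR_B\) and \(R(B')\in\cR_{B'}\). Colour each element of \([n]\) red or blue, independently and uniformly at random. With probability \(1/8\), one of \(R(B),R(B')\) is entirely red and the other is entirely blue. Fix a colouring in which this happens for \(t\ge\nu/8\) pairs. From each of these pairs, put the set \(X\) with \(R(X)\) red into \(\cX\), and put the other set into \(\cY\). Then \(\cX\) and \(\cY\) satisfy the hypothesis of Lemma~\ref{lem:daykin} with \(m=d-1\), and \(|\cI|\le N\).

To bound \(|\cJ|\), let \(X\in\cX\) and \(Y\in\cY\) be adjacent, and suppose that the \(d\)-set \(D=X\cup Y\) is not in \(\cZ\). Choose \(w\) with \(D+w\in\cF\). This member contains \(X\) and \(Y\), so it meets both \(R(X)\) and \(R(Y)\). These two pairs have different colours, so \(w\) lies in at most one of them, and \(D\) meets one of them. Therefore \(D=X+a\) with \(a\in R(X)\), or \(D=Y+a\) with \(a\in R(Y)\). There are at most \(4t\) sets of these forms, and hence \(|\cJ|\le z+4t\).

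Lemma~\ref{lem:daykin} now gives \(t^2\le N(z+4t)\). If \(t>4N\), then \((t-4N)^2\le t(t-4N)\le Nz\). So in all cases \(t\le4N+\sqrt{Nz}\), and the claim follows from \(\nu\le8t\).
\end{poc}

Let \(\cF_2'\) consist of those \(F\in\cF_2\) for which \(B_F\) is not covered by the matching. By Claims~\ref{claim:link} and~\ref{claim:matching} and the AM--GM inequality,
\begin{equation}\label{eq:deleted}
|\cF_2\setminus\cF_2'|\le6\nu\le192N+48\sqrt{Nz}\le2496N+\frac z4.
\end{equation}

\begin{claim}\label{claim:private}
Let \(F,F'\in\cF_2'\) with \(B_F\ne B_{F'}\). Then \(B_F+a\ne B_{F'}+a'\) for all \(a\in R_F\) and \(a'\in R_{F'}\).
\end{claim}

\begin{poc}
Suppose that \(S=B_F+a=B_{F'}+a'\). Then \(a\ne a'\), and the sets \(B_F,B_{F'}\) are adjacent. Write \(F=S+b\) and \(F'=S+b'\). We have \(b\ne b'\) because \(F\ne F'\). Since \(a,a'\in S\) and \(b,b'\notin S\), the pairs \(R_F=ab\) and \(R_{F'}=a'b'\) are disjoint. Thus \(B_F\) and \(B_{F'}\) are joined in \(\Gamma\), and this edge could be added to the matching, a contradiction.
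\end{poc}

We are ready to build the injection. Say that a vertex \(v\) is \emph{bad} for \(F\in\cF_2'\) if \(v\notin F\) and \(v\) is joined in \(G_{B_F}\) to both endpoints of \(R_F\). Let \(\beta(v)\) be the number of \(F\in\cF_2'\) for which \(v\) is bad, and let \(z(v)\) be the number of sets in \(\cZ\) that do not contain \(v\).

\begin{claim}\label{claim:injection}
For every \(v\in[n]\),
\[
|\cF_1|+|\cF_2'|\le\binom{n-1}d-z(v)+\beta(v).
\]
\end{claim}

\begin{poc}
Discard the \(\beta(v)\) members for which \(v\) is bad. For each remaining \(F\in\cF_1\cup\cF_2'\), define a \(d\)-subset \(\varphi(F)\) of \(F\) as follows.
\begin{enumerate}[(i)]
\item If \(v\in F\), let \(\varphi(F)=F-v\).
\item If \(v\notin F\) and \(F\in\cF_1\), let \(\varphi(F)=B_F\).
\item If \(v\notin F\) and \(F\in\cF_2'\), let \(\varphi(F)=B_F+a\), where \(a\in R_F\) is not joined to \(v\) in \(G_{B_F}\). Such a vertex exists because \(v\) is not bad for \(F\). When \(|\cR_{B_F}|\ge2\), we take \(a=a(R_F)\) from Claim~\ref{claim:link}. This choice is allowed: the only neighbour of \(a(R_F)\) outside \(R_F\) is the third vertex of \(\Delta\), and that vertex is bad for \(F\).
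\end{enumerate}
The map \(\varphi\) is injective within case (i) and within case (ii). It is injective within case (iii) by Claim~\ref{claim:link} for members with the same chosen witness, and by Claim~\ref{claim:private} for members with different ones.

Images from different cases are also distinct. Indeed, \(\varphi(F)+v\) belongs to \(\cF\) in case (i), but not in cases (ii) and (iii). Moreover, \(\varphi(F)\) has degree \(1\) in case (ii) and degree at least \(2\) in case (iii). Finally, every image belongs to \(\partial\cF\) and avoids \(v\), and there are exactly \(\binom{n-1}d-z(v)\) such sets.
\end{poc}

\begin{claim}\label{claim:bad}
We have \(\sum_{v\in[n]}\beta(v)\le d\bigl(\binom nd-|\cF_1|\bigr)\).
\end{claim}

\begin{poc}
Let \(v\) be bad for \(F\), and put \(S=B_F+v\). Every edge of \(G_{B_F}\) meets \(R_F\), so the neighbours of \(v\) are exactly the two endpoints of \(R_F\). Hence \(S\) has degree \(2\), and the pair \((S,v)\) determines \(F\), namely
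\[
F=(S-v)\cup\{w\notin S:S+w\in\cF\}.
\]
At least \(|\cF_1|\) sets have degree \(1\). So there are at most \(\binom nd-|\cF_1|\) choices for \(S\), and then \(d\) choices for \(v\in S\).
\end{poc}

Put \(p=d/n<1/2\) and \(E=|\cF|-\binom{n-1}d\). The average of \(z(v)\) over \(v\in[n]\) is \((1-p)z\). Averaging Claim~\ref{claim:injection} and using Claim~\ref{claim:bad}, we obtain
\begin{equation}\label{eq:average}
E\le|\cF_2\setminus\cF_2'|+|\cF_3|-(1-p)z+p\left(\binom nd-|\cF_1|\right).
\end{equation}
By Claim~\ref{claim:link},
\[
\binom nd-|\cF_1|=\binom{n-1}{d-1}-E+|\cF_2|+|\cF_3|\le4\binom n{d-1}-E+|\cF_3|.
\]
Also \(p\binom n{d-1}=\frac d{d-1}\cdot\frac{n-d+2}{n}\cdot N\le2N\), since \(d\ge2\). Substituting these estimates and~\eqref{eq:deleted} into~\eqref{eq:average} gives
\[
(1+p)E\le(1+p)|\cF_3|+2504N-\Bigl(\frac34-p\Bigr)z.
\]
As \(p<1/2\), we have \((\frac34-p)/(1+p)\ge\frac16\). Hence, by~\eqref{eq:F3},
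\[
E\le7380N+2504N-\frac z6\le10^4N-\frac z6.
\]
The proof of Theorem~\ref{thm:main} is complete.

\section{Some remarks}\label{sec:remarks}

For each fixed \(j\), Theorem~\ref{thm:local} has the right order for all \(d\ge j\) and \(n\ge2d+2\). To see this, take all \((d+1)\)-sets with at least \(j+1\) elements in \([2j+1]\). This family is intersecting. If a member has exactly \(j+1\) elements in \([2j+1]\), then any \(i\le j\) of its elements can be replaced by \(i\) unused elements of \([2j+1]\), so it has no witness of size at least \(d+1-j\). The number of such members is \(\binom{2j+1}{j}\binom{n-2j-1}{d-j}=\Omega_j\bigl(\binom n{d-j}\bigr)\).

A construction of Erd\H{o}s and Lov\'asz~\cite{EL} explains why we do not count one witness at a time. Take disjoint sets \(V_1,\dots,V_{d+1}\) with \(|V_i|=i\). The members are the sets consisting of some \(V_i\) together with one point from each later \(V_h\). This family is intersecting. On each of the \((d+1)!\) members containing \(V_1\), every nonempty subset is a trace. So all these members have \(\emptyset\) as their only witness.

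Our results determine the order of the excess, but not its exact value, and we have not tried to optimize the constant \(10^4\). In particular, the conjecture of Tran and Xu~\cite{TX} that \(M_3(n)=\binom{n-1}3+n-3\) for large \(n\) is not settled here. When \(n/d\) is below roughly \(10^4\), our upper bound on \(M_d(n)\) is weaker than that of Frankl and Pach, and in that range the two sides of~\eqref{eq:classical} already agree up to a constant factor. It is natural to ask how far~\eqref{eq:linear} extends. Is there, for every \(\varepsilon>0\), a constant \(c>0\) such that \(M_d(n)\le\bigl(1-\frac{cd}{n}\bigr)\binom nd\) whenever \(n\ge\max\{2d+2,(2+\varepsilon)d\}\)?

\begin{thebibliography}{99}

\bibitem{AD}
R.~Ahlswede and D.~E. Daykin.
An inequality for the weights of two families of sets, their unions and intersections.
\emph{Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

\bibitem{AK}
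R.~Ahlswede and L.~H. Khachatrian.
Counterexample to the Frankl--Pach conjecture for uniform, dense families.
\emph{Combinatorica}, 17(2):299--301, 1997.

\bibitem{CXYZ}
T.-W. Chao, Zixiang Xu, C.~H. Yip, and S.~Zhang.
Uniform set systems with small VC-dimension.
\emph{Int. Math. Res. Not. IMRN}, (17):Paper No.~rnaf269, 2025.

\bibitem{CXZ}
T.-W. Chao, Zixuan Xu, and D.~Zakharov.
Uniform set systems with uniform witnesses.
arXiv:2602.17459, 2026.

\bibitem{Daykin}
D.~E. Daykin.
A lattice is distributive iff \(|A||B|\le|A\vee B||A\wedge B|\).
\emph{Nanta Math.}, 10:58--60, 1977.

\bibitem{Erdos}
P.~Erd\H{o}s.
On some problems in graph theory, combinatorial analysis and combinatorial number theory.
In \emph{Graph theory and combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
Intersection theorems for systems of finite sets.
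\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and finite sets (Keszthely, 1973)}, pages 609--627. North-Holland, 1975.

\bibitem{FP}
P.~Frankl and J.~Pach.
On disjointly representable sets.
\emph{Combinatorica}, 4(1):39--45, 1984.

\bibitem{GXYZZ}
G.~Ge, Zixiang Xu, C.~H. Yip, S.~Zhang, and X.~Zhao.
The Frankl--Pach upper bound is not tight for any uniformity.
\emph{J. Combin. Theory Ser. A}, 217:Paper No.~106078, 2026.

\bibitem{GRST}
N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali.
Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality.
arXiv:1905.04038, 2019.

\bibitem{MMR}
M.~Madiman, J.~Melbourne, and C.~Roberto.
Four function theorems through optimal transport and entropic analogs.
arXiv:2512.19003, 2025.

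\bibitem{MZ}
D.~Mubayi and Y.~Zhao.
On the VC-dimension of uniform hypergraphs.
\emph{J. Algebraic Combin.}, 25(1):101--110, 2007.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{TX}
T.~Tran and Zixiang Xu.
Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem.
arXiv:2606.23469, 2026.

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{WXZ}
J.~Wang, Zixiang Xu, and S.~Zhang.
Largest 3-uniform set systems with VC-dimension 2.
arXiv:2505.07756, 2025.

\bibitem{Xu}
Zixiang Xu.
A disproof of the uniform witness conjecture.
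arXiv:2606.24776, 2026.

\bibitem{YY}
T.~Yang and X.~Yu.
Maximum size of a uniform family with bounded VC-dimension.
arXiv:2508.14334, 2025.

\bibitem{ZG}
X.~Zhao and G.~Ge.
Recursive lifting beyond the Ahlswede--Khachatrian construction.
arXiv:2607.04858, 2026.

\bibitem{ZG2}
X.~Zhao and G.~Ge.
Katona's shadow equality persists under bounded VC-dimension.
arXiv:2611.24505, 2026.

\end{thebibliography}

\end{document}
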